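\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\XS}{X_{\Sigma}}
\newcommand{\ZS}{Z_{\Sigma}}
\newcommand{\GS}{G_{\Sigma}}
\newcommand{\n}{\mathbf n}
\newcommand{\rmin}{r_{\min}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\hW}{\widehat W}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of homology stability for algebraic maps\\
from real projective spaces to toric varieties}
\author{Claude}
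\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozlowski, Ohno and Yamaguchi proved that the tuples of polynomials
representing algebraic maps from $\RP^m$ to a smooth compact toric variety
have the homology of the corresponding space of continuous maps, in a range
that grows linearly with the degree. In this paper we give a short proof of
their theorem in its full range. Instead of comparing resolutions of two
discriminants, we show directly that the relative homology vanishes. After a
real blow-up, this follows from a dimension count and from the fact that a
closed half-line has no cohomology with compact supports.
\end{abstract}

\section{Introduction.}\label{sec:intro}

The algebraic maps of a given degree between two varieties form a finite
dimensional space. In good cases this space carries more and more of the
homology of the space of continuous maps as the degree grows. Segal \cite{Se}
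proved this for maps from a Riemann surface to $\CP^n$, and Guest \cite{Gu}
for rational curves on toric varieties. Mostovoy \cite{Mo1}, \cite{Mo2}
treated maps $\CP^m\to\CP^n$ by means of Vassiliev's theory of discriminants
\cite{Va}, and with Mungu\'{\i}a-Villanueva \cite{MV} he extended the result
to maps from $\CP^m$ to a smooth compact toric variety $\XS$. Maps from
$\RP^m$ to projective spaces were studied in \cite{AKY}, \cite{KY1} and
\cite{KY2}. The case of maps $\RP^m\to\XS$ is due to Kozlowski, Ohno and
Yamaguchi \cite{KOY}, and the aim of the present paper is to give a simpler
proof of their main theorem.

The arguments of \cite{Mo2}, \cite{MV} and \cite{KOY} share one plan. The
polynomial maps form the complement of a discriminant in an affine space $V$,
and this is to be compared with the complement of the discriminant in a larger
affine space $W$. Each discriminant is replaced by a simplicial resolution,
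which is truncated by attaching cones to its fibres. The two resolutions are
related by Thom isomorphisms, and the outcome is identified, through Alexander
duality, with the map induced by the inclusion. In \cite{KOY} this is done with
spectral sequences, and two more spectral sequences are used to find the limit
as $W$ grows. The most economical version known to us is that of \cite{MV}.
There the limit is found by the Stone--Weierstrass theorem and no spectral
sequence is written down, but the truncated resolutions and the Thom
isomorphism between them remain. The later work of Aumonier \cite{Au} and of
Das and Tosteson \cite{DT} also proceeds by comparing resolutions.

\medskip
Our proof replaces this comparison by a vanishing statement. We cut $W$ open
along $V$, so that it becomes a family of closed half-spaces. Lefschetz duality
then identifies the relative homology of the two complements with the compactly
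supported cohomology of a single open set $\hA$.

To study $\hA$, we use twice the fact that $H^*_c([0,\infty))=0$. Call a point
a zero of a map if the map takes a forbidden value there, and let $d$ be the
number of points at which $V$ interpolates. Consider the set $E$ of pairs
consisting of a map and a non-negative formal combination of at most $d$ of its
zeros. If the combination is fixed, the possible maps form a product with a
half-line, and so $H_c^*(E)=0$. If the map is fixed, the possible combinations
form a point when it has no zero, and an orthant when it has between $1$ and
$d$ zeros. Thus only the maps with more than $d$ zeros can account for the
cohomology of $\hA$, and a dimension count finishes the argument. No
stabilization maps, truncated resolutions or Thom isomorphisms are needed, and
there is no isomorphism to be identified with the inclusion.

Several ingredients are borrowed. The set $E$ is the fibrewise cone on the
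$d$-th term of Vassiliev's simplicial resolution \cite{Va}. Discarding the maps
with too many zeros by their dimension is the idea behind Mostovoy's truncation
\cite{Mo2}, and projecting a whole term of the resolution to the space of
simplices is done in \cite{MV}. The passage to continuous maps by polynomial
approximation follows \cite{Va} and \cite{Mo1}. What is new, as far as we know,
is the use of the blow-up and of half-lines in place of the comparison. We
quote only textbook results.

\medskip
In \S\ref{sec:toric} we fix the notation and state the theorem. In
\S\ref{sec:facts} we list the standard facts that we use. The key vanishing
result (Theorem \ref{thm:van}) is proved in \S\ref{sec:van}, and the main
theorem is deduced from it in \S\ref{sec:proof}. In \S\ref{sec:further} we
comment on the complex case and on the range.

\section{Toric varieties and the main results.}\label{sec:toric}

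\subsection{Toric varieties and spaces of polynomials.}

\paragraph{Toric varieties.}
Let $\Sigma$ be a complete smooth fan in $\R^n$, and let
$\n_1,\dots,\n_r\in\Z^n$ be the primitive generators of its rays. A set
$I\subset\{1,\dots,r\}$ is \emph{primitive} if it is minimal among the sets for
which no cone of $\Sigma$ contains all the $\n_i$ with $i\in I$. Write $\rmin$
for the least cardinality of a primitive set. Then
\[
\ZS=\bigcup_{I\ \mathrm{primitive}}\{y\in\C^r\mid y_i=0\text{ for all }i\in I\}
\]
has real codimension $2\rmin$ in $\C^r$. Let $\GS$ be the kernel of the
homomorphism $(\C^*)^r\to(\C^*)^n$ induced by the linear map $\Z^r\to\Z^n$ with
columns $\n_i$. Then $\GS\cong(\C^*)^{r-n}$, and the toric variety $\XS$ is the
base of a principal $\GS$-bundle
\begin{equation}\label{eq:cox}
p:\C^r\setminus\ZS\longrightarrow\XS ,
\end{equation}
where $\GS$ acts by multiplying coordinates \cite[\S5.1]{CLS}.

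\paragraph{Spaces of polynomials.}
Let $m\ge2$, and let $D=(d_1,\dots,d_r)$ be a tuple of positive integers with
$\sum_i d_i\n_i=\mathbf 0$. Put $\dmin=\min_i d_i$. A tuple $f=(f_1,\dots,f_r)$
of homogeneous polynomials $f_i\in\C[z_0,\dots,z_m]$ of degrees $d_i$ is called
\emph{admissible} if $f(\R^{m+1}\setminus\{0\})$ misses $\ZS$. Since
$(t^{d_1},\dots,t^{d_r})\in\GS$ for all $t\ne0$, the composite $p\circ f$ then
defines a map $[f]:\RP^m\to\XS$.

Fix a tuple $g$ of degrees $D$ in the variables $z_0,\dots,z_{m-1}$ which is
admissible on $\R^m$. Let $B_D$ be the affine space of all tuples
\[
(g_1+z_mh_1,\dots,g_r+z_mh_r),\qquad
h_i\in\C[z_0,\dots,z_m]\text{ homogeneous of degree }d_i-1,
\]
and let $A_D(m,\XS;g)\subset B_D$ consist of the admissible ones.

\paragraph{Spaces of continuous maps.}
Let $F(\RP^m,\XS;g)$ be the space of continuous maps $\RP^m\to\XS$ equal to
$[g]$ on $\RP^{m-1}=\{z_m=0\}$. Being the space of extensions of a fixed map
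over an $m$-cell, it has the homotopy type of $\Omega^m\XS$ whenever it is
non-empty. Sending $f$ to $[f]$ gives a map
\[
i'_D:A_D(m,\XS;g)\longrightarrow F(\RP^m,\XS;g).
\]
In \cite{KOY}, $g$ is normalized at a point of $\RP^{m-1}$ so that all these
maps preserve base points. We shall not need this normalization.

\subsection{The main results.}

\begin{thm}[\cite{KOY}]\label{thm:main}
Suppose that $2\le m\le2(\rmin-1)$, and put
\[
n_D=(2\rmin-m-1)\dmin-2 .
\]
Then $A_D(m,\XS;g)$ is non-empty and path connected. Let $F_0$ be the path
component of $F(\RP^m,\XS;g)\simeq\Omega^m\XS$ containing the image of $i_D'$;
it is the whole space if $m\ge3$. Then
\[
(i'_D)_*:H_j(A_D(m,\XS;g);\Z)\longrightarrow H_j(F_0;\Z)
\]
is an isomorphism for $j\le n_D$ and an epimorphism for $j=n_D+1$.
\end{thm}

\begin{rmk}
For $m=2$ it is necessary to choose a component, because $\pi_2(\XS)\ne0$. The
main theorem of \cite{KOY} has to be read in this way, as the notations
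$\Omega^m_0$ and $\Omega^2_D$ elsewhere in that paper indicate. The epimorphism
in degree $n_D+1$ is a by-product of our proof.
\end{rmk}

\begin{crl}\label{cor:homotopy}
If $2\le m\le2\rmin-3$, then Theorem \ref{thm:main} also holds with homotopy
groups in place of homology groups.
\end{crl}

\begin{exa}
The Hirzebruch surface $H(k)$, $k\ge0$, has $\rmin=2$, and its possible degrees
are $D=(d_1,d_2,d_1,d_2+kd_1)$. For $m=2$ we get isomorphisms in homology
through degree $\min\{d_1,d_2\}-2$, and an epimorphism in the next degree.
\end{exa}

\section{Cohomology with compact supports.}\label{sec:facts}

All coefficients are $\Z$. We write $H_*$ for singular homology, and $H_c^*$
for sheaf cohomology with compact supports of locally compact Hausdorff spaces.
We call such a space $Y$ \emph{negligible} if $H^q_c(Y)=0$ for every $q$. The
empty set and $[0,\infty)$ are negligible. We use four standard facts. For the
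first three see \cite[Chapters II, IV, V]{Br}, and for the dimension theory and
triangulations behind the last see \cite[Chapters 2, 9]{BCR}.

\begin{enumerate}
\item[(F1)] For a closed subset $Y'\subset Y$ there is an exact sequence
\[
\cdots\to H_c^q(Y\setminus Y')\to H_c^q(Y)\to H_c^q(Y')\to
H_c^{q+1}(Y\setminus Y')\to\cdots .
\]
\item[(F2)] If all fibres of a continuous map $\pi:Y\to B$ of locally compact
Hausdorff spaces are negligible, then so is $Y$. (The sheaves $R^q\pi_!\Z$ in
the Leray spectral sequence have stalks $H_c^q(\pi^{-1}(b))=0$.) In particular,
$B\times[0,\infty)$ is negligible.
\item[(F3)] (Lefschetz duality.) If $Y$ is an orientable $N$-manifold with
boundary, not necessarily compact, then $H_j(Y,\partial Y)\cong H_c^{N-j}(Y)$.
\item[(F4)] Closures of semi-algebraic sets, and their images under
semi-algebraic maps, are semi-algebraic and of no greater dimension. If all
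fibres of a semi-algebraic map $Y\to B$ have dimension at most $e$, then
$\dim Y\le\dim B+e$. A locally compact semi-algebraic set $Y$ has $H_c^q(Y)=0$
for $q>\dim Y$. In a real affine space, the complement of a closed
semi-algebraic set of codimension at least $2$ is non-empty and path connected,
and it is simply connected if the codimension is at least $3$.
\end{enumerate}

\section{The vanishing theorem.}\label{sec:van}

Toric varieties play no part in this section. We work on the hemisphere
\[
M=\{(z_0,\dots,z_m)\in\R^{m+1}\mid |z|=1,\ z_m\ge0\},\qquad
M^\circ=M\setminus\partial M .
\]
Fix a closed semi-algebraic set $Z\subset\R^s$ of codimension $c\ge m+2$, and a
polynomial map $g:M\to\R^s$ such that $g(\partial M)$ misses $Z$. Let $P$ be the
affine space of all maps $g+z_mh:M\to\R^s$ with $h$ polynomial. By a
\emph{zero} of $f\in P$ we mean a point of $f^{-1}(Z)$. All zeros lie in
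$M^\circ$.

\begin{dfn}
Let $V\subset P$ be a finite dimensional affine subspace. We write $A(V)$ for
the open set of all $f\in V$ without zeros. We say that $V$ \emph{interpolates
at $d$ points} if, for all $l\le d$ and all distinct
$x_1,\dots,x_l\in M^\circ$, the evaluation map
\[
V\to(\R^s)^l,\qquad f\mapsto(f(x_1),\dots,f(x_l)),
\]
is surjective.
\end{dfn}

\begin{lmm}\label{lmm:count}
If $V$ interpolates at $l$ points, then the set
\[
\{(f,x_1,\dots,x_l)\in V\times M^l\mid
x_1,\dots,x_l\text{ are distinct zeros of }f\}
\]
has dimension at most $\dim V-l(c-m)$.
\end{lmm}

\begin{proof}
Each non-empty fibre of its projection to $M^l$ is the inverse image of $Z^l$
under an affine surjection $V\to(\R^s)^l$, and so has dimension at most
$\dim V-lc$.
\end{proof}

\begin{thm}\label{thm:van}
Let $V\subset W$ be finite dimensional affine subspaces of $P$. Suppose that
$V$ interpolates at $d\ge1$ points and that $W$ interpolates at $d+1$ points.
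Then
\[
H_j(A(W),A(V))=0\qquad\text{for }j<d(c-m-1).
\]
\end{thm}

We may assume that $V\ne W$. The proof will be given after three lemmas.

\paragraph{The blow-up.}
Put $N=\dim W$, and let $\vec V\subset\vec W$ be the vector spaces of
translations of $V$ and $W$. Choose a complement $Q$ of $\vec V$ in $\vec W$,
and let $S$ be the unit sphere of $Q$ for some Euclidean norm. Define
\[
\hW=V\times S\times[0,\infty),\qquad
f_w=v+tu\in W\quad\text{for }w=(v,u,t)\in\hW .
\]
Then $\hW$ is an orientable $N$-manifold with boundary $\{t=0\}$. The map
$w\mapsto f_w$ sends its boundary onto $V$, and its interior homeomorphically
onto $W\setminus V$. Let $\hA\subset\hW$ be the open set of all $w$ for which
$f_w$ has no zeros.

\begin{lmm}\label{lmm:dual}
$H_j(A(W),A(V))\cong H_c^{N-j}(\hA)$.
\end{lmm}

\begin{proof}
Let $T$ be the set of all $v+y$, with $v\in V$ and $y\in Q$, such that the
segment from $v$ to $v+y$ lies in $A(W)$. It is an open neighbourhood of $A(V)$
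in $A(W)$, and it deformation retracts onto $A(V)$ by shrinking $y$. Its inverse
image $\widehat T\subset\hA$ deformation retracts onto $\partial\hA$ by
shrinking $t$. Excising $A(V)$ and $\partial\hA$ leaves homeomorphic pairs, so
\[
H_j(A(W),A(V))\cong H_j(A(W),T)\cong H_j(\hA,\widehat T)\cong
H_j(\hA,\partial\hA).
\]
Now apply (F3).
\end{proof}

\paragraph{The incidence set.}
Let $\nu:M\to\R^L$ be the map whose coordinates are all the monomials of degree
at most $2d-1$, including $1$. Polynomials of degree at most $2d-1$ take
arbitrary values at $2d$ distinct points, so $\nu$ sends any $2d$ distinct
points to linearly independent vectors. Let $C\subset\R^L$ be the set of sums
\[
\mu=\sum_{a=1}^l\lambda_a\nu(x_a),\qquad
0\le l\le d,\quad\lambda_a>0,\quad x_1,\dots,x_l\in M\text{ distinct}.
\]
By linear independence, $\mu$ determines the set $\supp\mu=\{x_1,\dots,x_l\}$.
We define
\[
E=\{(w,\mu)\in\hW\times C\mid f_w(\supp\mu)\subset Z\}.
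\]
This is a closed semi-algebraic subset of $\hW\times\R^L$. Indeed, it is the
image of the closed semi-algebraic set
\[
\{(w,x,\lambda)\in\hW\times M^d\times[0,\infty)^d\mid
\text{for each }a,\ \lambda_a=0\text{ or }f_w(x_a)\in Z\}
\]
under $(w,x,\lambda)\mapsto(w,\sum_a\lambda_a\nu(x_a))$. This map is proper,
because $M$ is compact and $\sum_a\lambda_a$ is one of the coordinates of
$\sum_a\lambda_a\nu(x_a)$.

Note that if $f_w$ has exactly $l\le d$ zeros, then
\begin{equation}\label{eq:orthant}
\text{the fibre of $E\to\hW$ over $w$ is an orthant $[0,\infty)^l$.}
\end{equation}

\begin{lmm}\label{lmm:negl}
The space $E$ is negligible.
\end{lmm}

\begin{proof}
By (F2), it is enough to check the fibres of the projection $E\to\R^L$. The
fibre over $\mu$ is empty unless $\mu\in C$ and $\supp\mu\subset M^\circ$. In
that case, since $V$ interpolates at $d$ points, there is a linear map
$\sigma:Q\to\vec V$ such that $\sigma(u)$ agrees with $u$ on $\supp\mu$ for all
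$u\in Q$. The homeomorphism $(v,u,t)\mapsto(v+t\sigma(u),u,t)$ of $\hW$ carries
the fibre onto
\[
\{v\in V\mid v(\supp\mu)\subset Z\}\times S\times[0,\infty),
\]
which is negligible.
\end{proof}

\paragraph{Maps with many zeros.}
Let $\Theta\subset\hW$ be the semi-algebraic set of all $w$ for which $f_w$ has
more than $d$ zeros, possibly infinitely many. Define closed subsets
\[
E''\subset E'\subset E
\]
as follows: $E'$ is the part of $E$ over the closed set $\hW\setminus\hA$, and
$E''$ is the part over the closure $\overline\Theta$.

\begin{lmm}\label{lmm:dim}
$\dim E''\le N-1-d(c-m-1)$.
\end{lmm}

\begin{proof}
Put $e=N-1-d(c-m)$ and
\[
Y=\{(w,x_1,\dots,x_d)\in\Theta\times M^d\mid
x_1,\dots,x_d\text{ are distinct zeros of }f_w\}.
\]
By Lemma \ref{lmm:count} for $V$ with $l=d$, the part of $Y$ where $t=0$ has
dimension at most $\dim S+\dim V-d(c-m)=e$. The part where $t>0$ is obtained
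from maps in $W\setminus V$ with $d+1$ marked zeros by forgetting the last one.
By Lemma \ref{lmm:count} for $W$ with $l=d+1$, its dimension is at most
$N-(d+1)(c-m)\le e$. Hence $\dim Y\le e$, and also $\dim\overline\Theta\le e$,
because $Y$ projects onto $\Theta$.

The part of $E''$ over $\Theta$ is the image of $Y\times[0,\infty)^d$ under
$(w,x,\lambda)\mapsto(w,\sum_a\lambda_a\nu(x_a))$, since any support can be
enlarged to $d$ zeros by using weights $0$. Over
$\overline\Theta\setminus\Theta$ the fibres have dimension at most $d$, by
\eqref{eq:orthant}. Thus both parts have dimension at most $e+d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
By \eqref{eq:orthant}, we have $E\setminus E'=\hA\times\{0\}$, and every
non-empty fibre of $E'\setminus E''\to\hW$ is an orthant $[0,\infty)^l$ with
$l\ge1$. So $E'\setminus E''$ is negligible by (F2), and $E$ is negligible by
Lemma \ref{lmm:negl}. Lemma \ref{lmm:dual} and (F1), applied to $E'\subset E$
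and then to $E''\subset E'$, give
\[
H_j(A(W),A(V))\cong H_c^{N-j}(\hA)\cong H_c^{N-j-1}(E')\cong H_c^{N-j-1}(E'').
\]
By Lemma \ref{lmm:dim} and (F4), the last group vanishes when $j<d(c-m-1)$.
\end{proof}

\section{The proof of the main result.}\label{sec:proof}

\paragraph{Continuous maps on the hemisphere.}
We keep the notation of \S\ref{sec:van}. Let $\Gamma$ be the space of continuous
maps $M\to\R^s\setminus Z$ equal to $g$ on $\partial M$, with the uniform
metric. Let $V\subset P$ be a finite dimensional affine subspace which
interpolates at $d\ge1$ points. The next lemma is the usual approximation
argument (cf.\ \cite{Mo1}).

\begin{lmm}\label{lmm:approx}
Let $(K,K_0)$ be a finite simplicial pair. Every map
$\phi:(K,K_0)\to(\Gamma,A(V))$ is homotopic, as a map of pairs, to a map into
$(A(W),A(V))$, for some finite dimensional affine space $W$ with
$V\subset W\subset P$ which interpolates at $d+1$ points.
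\end{lmm}

\begin{proof}
Every $f\in\Gamma$ is a uniform limit of elements of $P$. Indeed, $f-g$ is a
uniform limit of continuous maps $\varphi$ vanishing near $\partial M$, and
$\varphi/z_m$ is a uniform limit of polynomial maps by the Weierstrass theorem.

Choose $\varepsilon>0$ so that all values of all the maps $\phi(a)$, $a\in K$,
lie at distance more than $2\varepsilon$ from $Z$. Subdivide $K$ until the image
of every simplex has diameter less than $\varepsilon$. For a vertex $a\in K_0$
put $\psi(a)=\phi(a)$, and for any other vertex choose $\psi(a)\in P$ within
$\varepsilon$ of $\phi(a)$. Extend $\psi$ affinely over the simplices. Then
$\psi$ is everywhere within $2\varepsilon$ of $\phi$, so the linear homotopy
from $\phi$ to $\psi$ stays in $\Gamma$. It keeps $K_0$ inside $V$, because $V$
is affine. Finally, take $W=\{g+z_mh\mid\deg h\le e\}$, with $e\ge d$ so large
that $W$ contains $V$ and $\psi(K)$. This space interpolates at $e+1$ points,
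since $z_m\neq0$ on $M^\circ$.
\end{proof}

\begin{prp}\label{prp:general}
The spaces $A(V)$ and $\Gamma$ are non-empty and path connected, and
$H_j(\Gamma,A(V))=0$ for $j<d(c-m-1)$.
\end{prp}

\begin{proof}
Every relative homology class is the image of a class of a finite simplicial
pair. By Lemma \ref{lmm:approx}, it therefore comes from some
$H_j(A(W),A(V))$ to which Theorem \ref{thm:van} applies. This proves the
vanishing. By Lemma \ref{lmm:count} with $l=1$, the closed set
$V\setminus A(V)$ has codimension at least $c-m\ge2$. So $A(V)$ is non-empty
and path connected, and so is $\Gamma$, because $H_0(\Gamma,A(V))=0$.
\end{proof}

\paragraph{The toric case.}
Now take $\R^s=\C^r$, $Z=\ZS$ and $c=2\rmin$, and let $g$ be the restriction to
$M$ of the tuple fixed in \S\ref{sec:toric}. The condition $c\ge m+2$ is exactly
the hypothesis $m\le2(\rmin-1)$. Write $F=F(\RP^m,\XS;g)$. Through the quotient
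map $M\to\RP^m$, we identify $F$ with the space of maps $M\to\XS$ equal to
$p\circ g$ on $\partial M$.

\begin{lmm}\label{lmm:lift}
Composition with $p$ is a weak homotopy equivalence $p_*$ from $\Gamma$ onto a
path component of $F$. If $m\ge3$, then $p_*:\Gamma\to F$ is surjective.
\end{lmm}

\begin{proof}
Since \eqref{eq:cox} is a principal $\GS$-bundle, $p_*$ is a Serre fibration,
and each non-empty fibre is homeomorphic to the space $\Omega^m\GS$ of maps
$(M,\partial M)\to(\GS,1)$. This space is weakly contractible, because $m\ge2$
and $\pi_i(\GS)=0$ for $i\ge2$. As $\Gamma$ is path connected, the first
assertion follows.

Any element of $F$ lifts to $\C^r\setminus\ZS$, since $M$ is a disc. On
$\partial M$ the lift differs from $g$ by a map $\partial M\to\GS$. If $m\ge3$,
this map extends over $M$, and multiplying by the extension gives a lift in
$\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
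Every non-zero vector in $\R^{m+1}$ is a real multiple of a point of $M$, and
$\ZS$ is invariant under $(\C^*)^r$. Hence, by homogeneity, restriction to $M$
identifies $B_D$ with an affine subspace $V\subset P$, and $A_D(m,\XS;g)$ with
$A(V)$. The map $i'_D$ becomes the composite
\[
A(V)\subset\Gamma\xrightarrow{\ p_*\ }F .
\]

We check that $V$ interpolates at $\dmin$ points. Let
$x_1,\dots,x_l\in M^\circ$ be distinct, with $l\le\dmin$. No two of them are
proportional, so for $a\ne b$ there is a linear form $\ell_{ab}$ which vanishes
at $x_b$ but not at $x_a$. The polynomial
\[
z_m^{\,d_i-l+1}\prod_{b\ne a}\ell_{ab}
\]
is homogeneous of degree $d_i$ and divisible by $z_m$. Adding a complex multiple
of it to $f_i$ changes $f_i(x_a)$ by any desired amount, and leaves $f_i(x_b)$
unchanged for $b\ne a$. This proves the claim.

Proposition \ref{prp:general} with $d=\dmin$ now shows that $A(V)$ is non-empty
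and path connected, and that $H_j(\Gamma,A(V))=0$ for $j\le n_D+1$. The theorem
follows from the exact sequence of this pair and Lemma \ref{lmm:lift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homotopy}]
Here $c-m\ge3$. By Lemma \ref{lmm:count} with $l=1$ and (F4), the space $A(V)$
and all the spaces $A(W)$ of Lemma \ref{lmm:approx} are simply connected. That
lemma, applied to a circle and a point, shows that $\Gamma$ is simply connected
too. The relative Hurewicz theorem gives $\pi_j(\Gamma,A(V))=0$ for
$j\le n_D+1$, and we conclude as before.
\end{proof}

\section{Some remarks.}\label{sec:further}

\paragraph{The complex case.}
The same proof gives the theorem of \cite{MV} on holomorphic maps
$\CP^m\to\XS$ with a fixed restriction to $\CP^{m-1}$, for $1\le m<\rmin$. One
takes for $M$ the $2m$-dimensional hemisphere
$\{z\in\C^{m+1}\mid |z|=1,\ z_m\in\R_{\ge0}\}$, which parametrizes the top cell
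of $\CP^m$, and uses complex linear forms $\ell_{ab}$. The resulting range
$j\le(2\rmin-2m-1)\dmin-2$ is the one found there.

\paragraph{The range.}
The bound in Proposition \ref{prp:general} cannot be raised in general. Take
$m=d=1$ and $Z=\{0\}\subset\R^c$, and let $V$ consist of the maps
\[
(z_0^2+az_0z_1+bz_1^2,\ b_2z_1,\ \dots,\ b_cz_1),\qquad a,b,b_2,\dots,b_c\in\R .
\]
Then $V\setminus A(V)=\{a^2\ge4b,\ b_2=\dots=b_c=0\}$ is homeomorphic to a closed
half-plane, so $A(V)$ is acyclic by Alexander duality. Since
$\Gamma\simeq\Omega S^{c-1}$, we get $H_j(\Gamma,A(V))\cong\Z$ for
$j=c-2=d(c-m-1)$. This example uses a special $V$, and we make no claim that
$n_D$ is optimal in Theorem \ref{thm:main}. For $\XS=\CP^n$, a larger range is
stated in \cite{KY2}.

\end{document}
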